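\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bz}{\mathbf z}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{{}^t}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Sph}{S_1^{d-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance and memory in the periodic Ehrenfest model]{Resonance and memory in the periodic Ehrenfest model\\ with arbitrary convex polyhedral scatterers}
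\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periodic Ehrenfest wind-tree model has a Boltzmann--Grad limit for every lattice and every convex polyhedron in every dimension $d\geq2$, and we find the exact condition for loss of memory. The limit is Markovian, and obeys the generalised linear Boltzmann equation, if and only if no sequence of reflections that a particle can perform carries the lattice to a commensurable one. If the shortest such sequence has length $r$, the equation predicts the particle density with an error of exact order $t^{r+1}$ at small times $t$. In the plane one always has $r\leq6$, so the equation fails for every polygon.
\end{abstract}

\maketitle

\section{Introduction}

In the wind-tree model of P.~and T.~Ehrenfest \cite{EE11}, a point particle is reflected by an array of parallel squares. When the squares are placed at random, the low-density limit is governed by the linear Boltzmann equation \cite{Gal69}. Periodic arrays behave differently. For spherical scatterers on a lattice, the Boltzmann--Grad limit becomes Markovian only after the phase space is enlarged, and the particle density then solves a generalised linear Boltzmann equation \cite{CG10,MS10,MS11}. Lutsko and Marklof \cite{LM26} recently proved the same for a generic polyhedron in dimension $d\geq3$. Their hypothesis excludes all polygons, and all polyhedra with two parallel or two perpendicular faces. They suggest in \cite[Remark~5]{LM26} that a limit should exist in the excluded cases as well, with persistent memory.

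The aim of this paper is to treat all convex polyhedra, and to decide which of them lose memory. Let $d\geq2$, let $\sL\subset\R^d$ be a lattice of covolume one, and let $\cP$ be a bounded open convex polyhedron containing $0$. Denote its outward unit normals by $n_1,\ldots,n_s$, and the corresponding linear reflections by $R_\ell=I-2\,\tr n_\ell n_\ell$; vectors are rows. For a word $w=\ell_1\cdots\ell_n$ put $R_w=R_{\ell_1}\cdots R_{\ell_n}$. We call two lattices $\Lambda,\Lambda'$ \emph{commensurable} if
\begin{equation}\label{eq:comm}
 ah\Lambda\subset\Lambda'\subset a\Lambda\qquad\text{for some }a>0,\ h\in\mathbb N,
\end{equation}
and we call $w$ \emph{resonant} if $\sL R_w$ is commensurable with $\sL$. The $\sL$-nonresonance condition of \cite{LM26} says that no nonempty word with distinct adjacent letters is resonant.

A particle can only hit a face that it is approaching. We therefore say that $w$ is \emph{admissible for} the unit vector $v$ if
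\begin{equation}\label{eq:adm}
 (vR_{\ell_1}\cdots R_{\ell_{j-1}})\cdot n_{\ell_j}<0\qquad(1\leq j\leq n),
\end{equation}
and that $w$ is \emph{admissible} if this holds for some $v$. The \emph{resonance length} $r=r(\cP,\sL)\in\mathbb N\cup\{\infty\}$ is the least length of a nonempty word that is both admissible and resonant.

As in \cite{LM26}, the \emph{lifted Ehrenfest flow} records the macroscopic position $Q$, the velocity $V$, the time $\xi$ to the next collision, and the point $x\in\partial\cP$ at which that collision occurs. The generalised linear Boltzmann equation is
\begin{equation}\label{GLB}
 \bigl(\partial_t+V\cdot\nabla_Q-\partial_\xi\bigr)f(t,Q,V,\xi,x)=[\mathcal C_{\cP}f](t,Q,V,\xi,x),
\end{equation}
with the collision operator \eqref{eq:CP}; it makes sense for every $\cP$. Given an initial probability density $\fin(Q,V)$, let $L^0_t\fin$ be the density of $(Q,V)$ at time $t$ that \eqref{GLB} predicts (see Section~\ref{sec:loss}). Let $A_{\cP}$ be the largest volume of an orthogonal projection of $\cP$ onto a hyperplane. Our main result is as follows.

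\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $\sL$ and $\cP$ be arbitrary. For every initial density $\fin$, the lifted Ehrenfest flow converges in the Boltzmann--Grad limit, both in the Skorokhod topology and in finite-dimensional distributions, to the process $\widehat\Xi$ of Section~\ref{sec:flight}. Write $L_t\fin$ for the limiting density of $(Q,V)$ at time $t$.

{\rm (i)} If $r=\infty$, then $\widehat\Xi$ is a time-homogeneous Markov process, and its density evolves according to \eqref{GLB}. In particular $L_t=L_t^0$.

{\rm (ii)} If $r<\infty$, there is a nonempty open set $U$ of velocities such that $\widehat\Xi$ is not a Markov process whenever the initial velocity lies in $U$ with positive probability. Moreover, there are $c,t_0>0$ such that for $0<t\leq t_0$
\begin{equation}\label{eq:order}
 c\,t^{r+1}\leq\sup_{\fin}\bigl\|L_t\fin-L_t^0\fin\bigr\|_{L^1}\leq\frac{4(A_{\cP}t)^{r+1}}{(r+1)!}.
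\end{equation}
The lower bound holds already for the velocity marginals.
\end{theorem}

An $\sL$-nonresonant polyhedron has $r=\infty$, so part (i) contains \cite[Theorem~1]{LM26}. Part (ii) shows that the hypothesis $r=\infty$ cannot be weakened. It applies to every positive $\fin$; we do not decide the Markov property for initial velocities that avoid $U$. The second theorem locates some natural classes of scatterers on either side of the dichotomy.

\begin{theorem}\label{thm:examples}
Fix the lattice $\sL$.

{\rm (i)} If $d=2$, then $r\leq6$ for every $\cP$, and $r=6$ for almost every choice of normals.

{\rm (ii)} If two faces are parallel, then $r\leq2$. If $d$ faces are mutually perpendicular, then $r\leq d$.

{\rm (iii)} Let $d\geq3$ and $2\leq k\leq d-1$. Among the choices of normals for which $n_1,\ldots,n_k$ are mutually perpendicular, almost every one has $r=\infty$, although none is $\sL$-nonresonant.
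\end{theorem}

Thus no polygon loses memory. For axis-parallel rectangles on $\Z^2$ the error in \eqref{eq:order} has order $t^2$, and for a generic polygon it has order $t^7$. On the other hand, by (iii), a polyhedron that violates the hypothesis of \cite{LM26} need not retain any memory.

The proof of convergence uses the rescaling of \cite{MS10,MS11}, the unfolding of \cite{LM26}, and the product equidistribution theorem of Marklof and Str\"ombergsson \cite{MS14}. Lattices are grouped into commensurability classes, as in the work of Palmer and Str\"ombergsson \cite{PS23} on spherical scatterers. The limit is a deterministic motion through a random family of lattices. A limit of this kind, with a single lattice, was found by Bachurin, Khanin, Marklof and Plakhov \cite{BKMP11} for a tube with slit barriers. The main new step is part (ii) of Theorem~\ref{thm:main}. We show that a short flight can be echoed $r$ collisions later, and we convert this into a bias in the parity of the number of collisions, which is visible in the velocity.

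Section~\ref{sec:setting} fixes coordinates and describes one flight in a lattice. Section~\ref{sec:env} constructs the random family of lattices, and Section~\ref{sec:flight} defines the limit process and proves convergence to it. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:loss} and~\ref{sec:memory}, and Theorem~\ref{thm:examples} in Section~\ref{sec:length}.

\section{The dynamical setting}\label{sec:setting}

Let $F_\ell$ be the relatively open face with normal $n_\ell$, and write $\ell(x)=\ell$ for $x\in F_\ell$. Let $\omega$ be the uniform probability measure on the unit sphere $\Sph$. For $v\in\Sph$, let $\pi_v$ be the orthogonal projection onto $v^\perp$, and put
\[
 C_v=\pi_v\cP,\qquad S_v=\pi_v\Bigl(\partial\cP\setminus\bigcup_\ell F_\ell\Bigr),\qquad
 \partial_\pm(v)=\bigcup_{\pm v\cdot n_\ell>0}F_\ell .
\]
The \emph{shadow} $C_v$ is open in $v^\perp$, and $S_v$ is a compact null set. If $v$ is parallel to no face, then $\partial C_v\subset S_v$. For $u\in C_v$, let $x_v^-(u)$ be the point at which the line $u+\R v$ enters $\cP$. The flux measure is $d\sigma_v(x)=|v\cdot n_{\ell(x)}|\,dA(x)$, where $dA$ is surface measure. Up to null sets, $\pi_v$ identifies both $(\partial_-(v),\sigma_v)$ and $(\partial_+(v),\sigma_v)$ with $C_v$ and its Lebesgue measure. Put $\overline\sigma=\int\vol(C_v)\,d\omega(v)$.

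A \emph{record} consists of $(Q_0,v_0)\in\R^d\times\Sph$ and a sequence $(\xi_j,x_j)_{j\geq1}$ with $\xi_j>0$ and $x_j\in\partial_-(v_{j-1})$, where
\[
 \ell_j=\ell(x_j),\qquad w_j=\ell_1\cdots\ell_j,\qquad v_j=v_0R_{w_j}.
\]
Each word $w_j$ is admissible for $v_0$. Put $T_j=\xi_1+\cdots+\xi_j$. The \emph{path} of the record takes, for $T_j\leq t<T_{j+1}$, the value
\begin{equation}\label{eq:path}
 \Bigl(Q_0+\sum_{k=1}^j\xi_kv_{k-1}+(t-T_j)v_j,\ v_j,\ T_{j+1}-t,\ x_{j+1}\Bigr).
\end{equation}
We write $N(t)=\#\{j\geq1:T_j\leq t\}$ for the number of collisions up to time $t$.

Now place obstacles $m+\rho\cP$ at the points $m\in\sL$, and put $\varepsilon=\rho^{d-1}$. Let $(Q_0,v_0)$ have density $\fin$ with respect to $dQ\,d\omega$, and start a billiard trajectory at $\varepsilon^{-1}Q_0$ with velocity $v_0$. If its $j$th flight has length $\varepsilon^{-1}\xi_j^\rho$ and ends at a point of $\sL+\rho x_j^\rho$, then $(\xi_j^\rho,x_j^\rho)_{j\geq1}$ is a record. Its path is the lifted Ehrenfest flow $\widehat\Xi_\rho$. This defines $\widehat\Xi_\rho$ for almost all initial data outside the obstacles; elsewhere we define it arbitrarily. The labelled impact parameter $W=(\ell,b)$ of \cite{LM26} is just a coordinate for $x$, with $db=d\sigma_V(x)$.

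We next describe a single flight as it appears after rescaling. Let $X$ be the space of lattices of covolume one, and $\mu$ its Haar probability measure. Call $(v,\Lambda)\in\Sph\times X$ \emph{generic} if $v$ is parallel to no face, and neither $\Lambda$ nor its dual has a nonzero vector in $v^\perp$. In that case the shadow $C_v$ injects into the torus $\R^d/\Lambda$. By Kronecker's theorem, every line in direction $v$ crosses it at a discrete set of times that is unbounded in both directions. For $p\in\R^d$ let $\xi$ be the least positive number such that
\[
 p+\xi v=y+u\qquad\text{with }y\in\Lambda,\ u\in C_v .
\]
Thus $\xi=(y-p)\cdot v$ and $u=\pi_v(p-y)$. We call $y$ the \emph{target} of the flight from $p$, and put
\[
 \mathcal F_{v,\Lambda}(p)=\bigl(\xi,x_v^-(u)\bigr).
\]
This depends only on $p$ modulo $\Lambda$. For $x\in\partial_-(v)$, define the backward return time
\[
 \tau_{v,\Lambda}(x)=\min\{t>0:\pi_vx-tv\in C_v+\Lambda\}.
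\]

\begin{lemma}\label{lem:flight}
Let $(v,\Lambda)$ be generic.

{\rm (i)} If $p$ is uniform on $\R^d/\Lambda$, then $\mathcal F_{v,\Lambda}(p)$ has density $\one\{\xi\leq\tau_{v,\Lambda}(x)\}$ with respect to $d\xi\,d\sigma_v(x)$ on $\R_{>0}\times\partial_-(v)$.

{\rm (ii)} For $x'\in\partial_+(v)$ write $(\xi,x)=\mathcal F_{v,\Lambda}(\pi_vx')$. Up to null sets, $x'\mapsto x$ is a $\sigma_v$-preserving bijection $\partial_+(v)\to\partial_-(v)$, and $\xi=\tau_{v,\Lambda}(x)$.
\end{lemma}

\begin{proof}
Each point of the torus is uniquely of the form $u-\xi v$, where $u\in C_v$ and $\xi>0$ is at most the backward return time of $u$. These coordinates have Jacobian one, which gives (i). The map in (ii) is the first return map to $C_v$, which is a bijection and a piecewise translation.
\end{proof}

We use three classical mean value formulas \cite{Sie45,Rog55,Sch57}. Let $Z\subset\R^d$ be a Borel set, and let $\Lambda$ have law $\mu$. The expected number of nonzero vectors of $\Lambda$ in $Z$ is $\vol Z$. The expected number of primitive vectors in $Z$ is $\vol Z/\zeta(d)$. If $d\geq3$, the expected number of ordered pairs of linearly independent vectors in $Z$ is $(\vol Z)^2$.

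Let $v$ be parallel to no face. By the first formula, $(v,\Lambda)$ is generic for $\mu$-almost every $\Lambda$. Put
\[
 \Phi_v(\xi,x)=\mu\{\Lambda:\tau_{v,\Lambda}(x)\geq\xi\}.
\]
For $x'\in\partial_+(v)$, the first formula also shows that $\mathcal F_{v,\Lambda}(\pi_vx')$ has a density
\begin{equation}\label{eq:kernel}
 \Phi_{0,v}(\xi,x,x')\leq1
\end{equation}
with respect to $d\xi\,d\sigma_v(x)$. By \cite[Lemma~1]{LM26}, $\Phi_v$ and $\Phi_{0,v}$ are the kernels of that paper, written in our coordinates.

\section{Product equidistribution and the lattice environment}\label{sec:env}

Put $G=\SL(d,\R)$ and $D(\rho)=\operatorname{diag}(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1})$. Let $K:\Sph\to\SO(d)$ satisfy $vK(v)=e_1$ and be smooth away from one point. We quote the following result, which rests on the theorems of Ratner and Shah.

\begin{theorem}[{\cite[Theorem~7]{MS14}}]\label{thm:MS}
Let $d\geq2$, and let $\Gamma_1,\ldots,\Gamma_k$ be pairwise incommensurable lattice subgroups of $G$. If $v$ has a law $\lambda\ll\omega$, then as $\rho\to0$ the law of
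\[
 \bigl(v,\ \Gamma_1K(v)D(\rho),\ldots,\Gamma_kK(v)D(\rho)\bigr)
\]
converges weakly to the product of $\lambda$ and the Haar probability measures on the spaces $\Gamma_i\backslash G$.
\end{theorem}

Two elements of $X$ are commensurable in the sense of \eqref{eq:comm} if and only if their stabilisers in $G$ are commensurable subgroups \cite[Lemma~8]{MS14}.

We regard words as elements of the free product $\mathcal W$ of $s$ groups of order two, with identity $e$. The resonant words form a subgroup $\mathcal H$. The unfolded lattices $\sL_w=\sL R_w^{-1}$ and $\sL_{w'}$ are commensurable exactly when $w\mathcal H=w'\mathcal H$. For a finite nonempty subset $J$ of a coset $w\mathcal H$, the group
\[
 \Gamma_J=\{g\in G:\sL_{w'}g=\sL_{w'}\text{ for all }w'\in J\}
\]
is therefore a lattice subgroup of $G$. Subsets of different cosets give incommensurable groups.

An \emph{environment} is a family $\bL=(\Lambda_w)_{w\in\mathcal W}\in X^{\mathcal W}$. The lattice $\Lambda_w$ will be the one that the particle sees after the collisions $w$. Define a probability measure $\fm$ on $X^{\mathcal W}$ by two rules. The subfamilies indexed by different cosets of $\mathcal H$ are independent. For a finite subset $J$ of one coset,
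\begin{equation}\label{eq:m}
 (\Lambda_w)_{w\in J}\ \text{ has the law of }\ (\sL_w\,g\,R_w)_{w\in J},
\end{equation}
where $g$ is Haar distributed on $\Gamma_J\backslash G$. These laws are consistent, because Haar measure projects to Haar measure, so $\fm$ exists by Kolmogorov's theorem. If $w\mathcal H=w'\mathcal H$, then \eqref{eq:comm} and \eqref{eq:m} give constants $a,h$ such that, $\fm$-almost surely,
\begin{equation}\label{eq:tie}
 ah\,\Lambda_wR\subset\Lambda_{w'}\subset a\,\Lambda_wR,\qquad R=R_w^{-1}R_{w'}.
\end{equation}
We shall compare $\fm$ with the product measure $\fm^0=\mu^{\otimes\mathcal W}$.

Define shifts by $(\theta_\ell\bL)_w=\Lambda_{\ell w}$. A law on $X^{\mathcal W}$ is \emph{stationary} if it is invariant under every $\theta_\ell$ and $\Lambda_e$ has law $\mu$. Then every $\Lambda_w$ has law $\mu$. Clearly $\fm^0$ is stationary.

Let $D_v=K(v)D(\rho)K(v)^{-1}$. This map multiplies $v$ by $\rho^{d-1}$ and $v^\perp$ by $\rho^{-1}$. Put
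\[
 \bL^\rho(v)=\bigl(\sL D_{vR_w}\bigr)_{w\in\mathcal W}.
\]

\begin{proposition}\label{prop:env}
If $v$ has a law $\lambda\ll\omega$, then the law of $(v,\bL^\rho(v))$ converges weakly to $\lambda\otimes\fm$. The measure $\fm$ is stationary.
\end{proposition}

\begin{proof}
It is enough to consider a finite set of indices $J_1\cup\cdots\cup J_k$, where the $J_i$ lie in different cosets. Apply Theorem~\ref{thm:MS} to the groups $\Gamma_{J_i}$. Right multiplication of all factors by $K(v)^{-1}$ is continuous almost everywhere and preserves the limit measure. Hence $(v,(\Gamma_{J_i}D_v)_i)$ has the same limit. Since $D_{vR}=R^{-1}D_vR$ for orthogonal $R$, we have $\sL D_{vR_w}=\sL_wD_vR_w$, and the first claim follows from \eqref{eq:m}. For the second, note that $\theta_\ell\bL^\rho(v)=\bL^\rho(vR_\ell)$, and let $\rho\to0$ with $\lambda=\omega$.
\end{proof}

\section{The limiting flight process}\label{sec:flight}

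Let $(Q_0,v_0)$ have density $\fin$, and let $\bL$ be an independent environment with law $\fm$ or $\fm^0$. Given these, let $p_0$ be uniform on $\R^d/\Lambda_e$. Define a record recursively by
\begin{equation}\label{eq:rec}
 (\xi_{j+1},x_{j+1})=\mathcal F_{v_j,\Lambda_{w_j}}(p_j),\qquad p_{j+1}=\pi_{v_{j+1}}x_{j+1}\qquad(j\geq0),
\end{equation}
with $w_0=e$. For the law $\fm$ we denote probabilities by $\Prob$ and the path \eqref{eq:path} by $\widehat\Xi$. For $\fm^0$ we write $\Prob^0$ and $\widehat\Xi^0$. Part (iii) of the next lemma is a form of the classical mean free path formula.

\begin{lemma}\label{lem:stationary}
The following hold under both $\Prob$ and $\Prob^0$.

{\rm (i)} Almost surely, for all $j\geq0$, the pair $(v_j,\Lambda_{w_j})$ is generic and $\pi_{v_j}(p_j-y)\notin S_{v_j}$ for all $y\in\Lambda_{w_j}$. Also $(p_0-y)\cdot v_0\neq0$ for all $y\in\Lambda_e$. In particular, \eqref{eq:rec} is well defined.

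{\rm (ii)} Almost surely $T_n\to\infty$. For each $t$ and $n\geq1$, the event $T_n=t$ has probability zero.

{\rm (iii)} If $v_0$ has law $\omega$, the expectation of $N(t)$ is $\overline\sigma t$.
\end{lemma}

\begin{proof}
By absolute continuity we may assume throughout that $v_0$ has law $\omega$. Let $\Sigma_\pm$ be the set of triples $\bz=(v,x,\bL)$ with $x\in\partial_\pm(v)$. Equip it with the measure $\nu_\pm$ obtained from $d\omega(v)\,d\sigma_v(x)$ and the law of $\bL$; the total mass is $\overline\sigma$. By stationarity, the reflection
\[
 (v,x,\bL)\longmapsto(vR_{\ell(x)},x,\theta_{\ell(x)}\bL)
\]
is a measure-preserving bijection $\Sigma_-\to\Sigma_+$. By Lemma~\ref{lem:flight}(ii), the flight in $\Lambda_e$ is a measure-preserving bijection $\Sigma_+\to\Sigma_-$, up to null sets. Let $\mathcal T:\Sigma_-\to\Sigma_-$ be the composition, and put $\tau(\bz)=\tau_{v,\Lambda_e}(x)$.

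Put $\bz_j=(v_{j-1},x_j,(\Lambda_{w_{j-1}w})_w)$. Then \eqref{eq:rec} says that $\bz_{j+1}=\mathcal T\bz_j$ and $\xi_{j+1}=\tau(\bz_{j+1})$ for $j\geq1$. By Lemma~\ref{lem:flight}(i), the pair $(\bz_1,\xi_1)$ has law
\begin{equation}\label{eq:tower}
 \one\{0<\xi\leq\tau(\bz)\}\,d\nu_-(\bz)\,d\xi .
\end{equation}
Hence every $\bz_j$, and its reflection, has an absolutely continuous law. For fixed generic $(v,\Lambda)$, the positions excluded in (i) form a countable union of null sets. This proves (i).

Given $\bz_1$, the time $\xi_1$ has a density and $T_n-\xi_1$ is determined. So $T_n$ has no atoms. Next put $s_n(\bz)=\sum_{k=0}^{n-1}\tau(\mathcal T^{-k}\bz)$. Changing variables from $\bz_1$ to $\bz_n$ in \eqref{eq:tower}, we find that the probability of $T_n\leq t$ is
\[
 \int_{\Sigma_-}\bigl|\,(s_{n-1}(\bz),s_n(\bz)]\cap(0,t]\,\bigr|\,d\nu_-(\bz).
\]
By Poincar\'e recurrence, $s_n\to\infty$ almost everywhere. Summing over $n$ gives (iii), and (iii) implies $T_n\to\infty$.
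\end{proof}

\begin{remark}\label{rem:liouville}
The proof shows that $(Q,\bz,\xi)$ evolves under a deterministic special flow $\Psi_t$, which preserves $dQ\,d\nu_-\,d\xi$ on the set $\{0<\xi\leq\tau(\bz)\}$. Hence $\widehat\Xi(t)$ has the density
\[
 f(t,Q,V,\xi,x)=\int\one\{\xi\leq\tau_{V,\Lambda_e}(x)\}\,
 \fin\bigl(\Psi_{-t}(Q,V,x,\bL,\xi)\bigr)\,d\fm(\bL),
\]
where $\fin$ is read as a function of the first two coordinates. This formula holds for every polyhedron. If the $R_\ell$ generate a finite group, the environment consists of finitely many lattices, since $\Lambda_w$ depends only on $R_w$. For an axis-parallel rectangle on $\Z^2$ it is a single Haar-random lattice, reflected at each collision: $\Lambda_w=\Lambda_eR_w$.
\end{remark}

\begin{theorem}\label{thm:limit}
For all $d\geq2$, $\sL$, $\cP$ and $\fin$, the process $\widehat\Xi_\rho$ converges to $\widehat\Xi$ as $\rho\to0$, in the Skorokhod topology and in finite-dimensional distributions.
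\end{theorem}

\begin{proof}
We work along an arbitrary sequence $\rho\to0$, and couple the processes so that the records converge almost surely.

\emph{Step 1: the initial data.} Let $\mathscr F$ be a bounded fundamental cell of $\sL$. Averaging $\fin(\cdot,v)$ over each cell $\varepsilon(m+\mathscr F)$ changes $\fin$ by $o(1)$ in $L^1$. We may therefore take the initial data to be $(\varepsilon(m+q),v_0^\rho)$, where $q$ is uniform in $\mathscr F$ and independent of $(m,v_0^\rho)$. The averaging does not change the law of $(m,v_0^\rho)$.

Apply Proposition~\ref{prop:env} with $d\lambda$ proportional to $(\int\varphi\fin\,dQ)\,d\omega$, for bounded Lipschitz functions $\varphi(Q)\geq0$. This shows that $(\varepsilon m,v_0^\rho,\bL^\rho(v_0^\rho))$ converges in law to $(Q_0,v_0,\bL)$. By Skorokhod's representation theorem we may assume that it converges almost surely. Choose measurably bases $M^\rho\to M$ of the lattices $\Lambda_e^\rho\to\Lambda_e$. Let $\vartheta$ be uniform in $[0,1)^d$ and independent of everything else, and put $p_0^\rho=\vartheta M^\rho$ and $p_0=\vartheta M$. We can then realise $q$ by the condition $qD_{v_0^\rho}\equiv p_0^\rho\pmod{\Lambda_e^\rho}$. Thus $p_0^\rho\to p_0$ and $\varepsilon(m+q)\to Q_0$.

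\emph{Step 2: the flights.} Suppose that the first $j$ collisions of the billiard have face word $w_j$, so that the velocity is $v=v_0^\rho R_{w_j}$. If $j\geq1$, move the centre of the last obstacle to the origin. Now apply $D_v$. The set of centres becomes $\Lambda_{w_j}^\rho$, and length along $v$ becomes macroscopic time. A point $\rho x$ is sent to $\pi_vx+\rho^d(x\cdot v)v$. So the particle starts from $p=p_0^\rho$ if $j=0$, and from $p=\pi_vx_j^\rho+O(\rho^d)v$ if $j\geq1$. If $\pi_v(p-y)\in C_v$, its line of flight enters the obstacle centred at $y$ at the boundary point $x_v^-(\pi_v(p-y))$ and at time $(y-p)\cdot v+O(\rho^d)$. If $\pi_v(p-y)\notin\overline{C_v}$, it misses that obstacle. For $j\geq1$, convexity rules out a collision with the obstacle at $y=0$.

Assume inductively that $(v,p,\Lambda^\rho_{w_j})\to(v_j,p_j,\Lambda_{w_j})$. Only finitely many lattice points are relevant up to time $\xi_{j+1}+1$. By Lemma~\ref{lem:stationary}(i), for each of them $\pi_{v_j}(p_j-y)$ lies either in $C_{v_j}\setminus S_{v_j}$ or outside $\overline{C_{v_j}}$. The times $(y-p_j)\cdot v_j$ are distinct, and they are nonzero except for $y=0$ when $j\geq1$. All these conditions are open. It follows that, for small $\rho$, the particle starts outside the obstacles and its $(j+1)$st collision is on $F_{\ell_{j+1}}$. Moreover $(\xi_{j+1}^\rho,x_{j+1}^\rho)\to(\xi_{j+1},x_{j+1})$. This completes the induction.

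\emph{Step 3: the paths.} The times $T_j$ increase strictly to infinity. On a bounded time interval, the piecewise linear time change that sends each $T_j$ to $T_j^\rho$ tends to the identity, and it makes the paths \eqref{eq:path} converge uniformly. This is convergence in the Skorokhod topology. By Lemma~\ref{lem:stationary}(ii), a fixed time is almost surely not a collision time, so the finite-dimensional distributions converge too.
\end{proof}

\section{Loss of memory}\label{sec:loss}

Let $\varpi_n=(Q_0,v_0,\xi_1,x_1,\ldots,\xi_n,x_n)$. Densities of $\varpi_n$ are taken with respect to $dQ_0\,d\omega(v_0)\prod_{j=1}^nd\xi_j\,d\sigma_{v_{j-1}}(x_j)$.

\begin{lemma}\label{lem:indep}
{\rm (i)} Under $\Prob^0$ for all $n$, and under $\Prob$ for $n\leq r$, the density of $\varpi_n$ is
\begin{equation}\label{eq:product}
 \fin(Q_0,v_0)\,\Phi_{v_0}(\xi_1,x_1)\prod_{j=1}^{n-1}\Phi_{0,v_j}(\xi_{j+1},x_{j+1},x_j).
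\end{equation}

{\rm (ii)} Under $\Prob^0$ for all $n$, and under $\Prob$ for $n\leq r+1$, $\varpi_n$ has a density bounded by $\fin(Q_0,v_0)$. In these cases the probability of $T_n\leq t$ is at most $(A_{\cP}t)^n/n!$.
\end{lemma}

\begin{proof}
Fix an admissible word $\ell_1\cdots\ell_n$, with prefixes $w_j$. The event that it is the face word, and the value of $\varpi_n$ on this event, depend on the environment only through $\Lambda_{w_0},\ldots,\Lambda_{w_{n-1}}$. For $i<j$, the word $w_i^{-1}w_j=\ell_{i+1}\cdots\ell_j$ is admissible. Its adjacent letters are distinct by \eqref{eq:adm}, so it is not the identity of $\mathcal W$. It is not resonant if $j-i<r$. Hence the lattices $\Lambda_{w_j}$ are independent under $\fm^0$, and any $r$ consecutive ones are independent under $\fm$. Integrating them out in turn gives (i).

For (ii), condition on $\bL$. By Lemma~\ref{lem:flight}(i), the first flight then has density at most $1$. Once this density is replaced by $1$, only the independent lattices $\Lambda_{w_1},\ldots,\Lambda_{w_{n-1}}$ remain, and \eqref{eq:kernel} applies to each of them. Integration over the simplex $\xi_1+\cdots+\xi_n\leq t$ gives the last claim.
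\end{proof}

The densities \eqref{eq:product} are those of \cite[Section~7]{LM26}. So $\widehat\Xi^0$ is the time-homogeneous Markov process of \cite[Section~8]{LM26}. Its construction there, and the derivation of its forward equation, use only the kernels $\Phi_v$ and $\Phi_{0,v}$, and apply to every $d\geq2$ and every $\cP$. The forward equation is \eqref{GLB}, with initial value $\fin(Q,V)\Phi_V(\xi,x)$ and
\begin{equation}\label{eq:CP}
 [\mathcal C_{\cP}f](t,Q,V,\xi,x)=\int_{\partial_+(V)}f(t,Q,VR_{\ell(x')},0,x')\,\Phi_{0,V}(\xi,x,x')\,d\sigma_V(x').
\end{equation}
Integration along characteristics turns \eqref{GLB} into a Volterra equation for the trace $f|_{\xi=0}$. By \eqref{eq:kernel}, its kernel has $L^1$ operator norm at most $A_{\cP}$. There is therefore exactly one solution whose trace is integrable over bounded time intervals, and the Neumann series identifies it with the density of $\widehat\Xi^0(t)$. We define $L_t^0\fin$ as the $(Q,V)$-marginal of this solution.

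\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $r=\infty$, Lemma~\ref{lem:indep}(i) shows that $\widehat\Xi$ and $\widehat\Xi^0$ have the same law.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:order}]
Let $r<\infty$. Consider the trajectory that follows the record up to the $r$th collision and moves freely afterwards. By Lemma~\ref{lem:indep}(i), its position and velocity at time $t$ have the same law under $\Prob$ and $\Prob^0$. They agree with the true position and velocity unless $T_{r+1}\leq t$. Hence
\[
 \|L_t\fin-L_t^0\fin\|_{L^1}\leq2\Prob(T_{r+1}\leq t)+2\Prob^0(T_{r+1}\leq t),
\]
and Lemma~\ref{lem:indep}(ii) gives the bound.
\end{proof}

\section{Persistence of memory}\label{sec:memory}

In this section $r<\infty$. Under $\Prob^0$, the probability of $r+2$ collisions before time $t$ is $O(t^{r+2})$. We show that under $\Prob$ one of these collisions comes at no cost. For $\kappa\geq2$ and $\delta>0$ put
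\[
 \mathfrak B_v=\{y\in\R^d:|y\cdot v|\leq\kappa\delta,\ \|\pi_vy\|\leq\kappa\}.
\]

\begin{lemma}\label{lem:short}
Given $\kappa\geq2$ and $0<\gamma<1$, there are $c,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, $v\in\Sph$, and $u\in v^\perp$ with $\|u\|\leq\kappa-1$. Then, with $\mu$-probability at least $c\delta$, the lattice $\Lambda$ has a vector $y$ such that
\begin{equation}\label{eq:short}
 \delta<y\cdot v<2\delta,\qquad\|\pi_vy-u\|<\gamma,\qquad\Lambda\cap\mathfrak B_v\subset\Z y .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\subset\mathfrak B_v$ be the region defined by the first two conditions. Let $n$ be the number of primitive vectors of $\Lambda$ in $Z$, and $n'$ the number of ordered linearly independent pairs in $\Lambda\cap\mathfrak B_v$. If $n'=0$, then $n\leq1$, and $n=1$ implies \eqref{eq:short}. If $n'>0$, every nonzero vector of $\Lambda\cap\mathfrak B_v$ is the first member of such a pair, so $n\leq n'$. The indicator of our event is therefore at least $n-n'$. The mean of $n$ is $\vol Z/\zeta(d)$, a fixed positive multiple of $\delta$. If $d\geq3$, the mean of $n'$ is $(\vol\mathfrak B_v)^2=O(\delta^2)$. If $d=2$, then $n'=0$ as soon as $2\kappa^2\delta<1$, because two independent vectors of $\Lambda$ have determinant at least $1$ in absolute value.
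\end{proof}

\begin{proposition}\label{prop:echo}
There are a nonempty open set $U\subset\Sph$, a finite set $\mathcal K\subset\R_{>0}$, and constants $c,t_0>0$ such that, for almost every $v_0\in U$ and all $0<t\leq t_0$,
\[
 \Prob\bigl(T_{r+2}\leq t,\ \xi_{r+2}/\xi_2\in\mathcal K\bigm|v_0\bigr)\geq c\,t^{r+1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the itinerary.} Let $\ell_2\cdots\ell_{r+1}$ be a resonant word that is admissible for $v_1^*$. Admissibility is an open condition, so we may assume that $v_1^*$ is parallel to no face. Choose $x_2^*\in F_{\ell_2}$ with $\pi_{v_1^*}x_2^*\notin S_{v_1^*}$. The line through $x_2^*$ in direction $v_1^*$ leaves $\cP$ at a point $x_1^*\in\partial_+(v_1^*)$. Put $\ell_1=\ell(x_1^*)$. Then $\ell_1\cdots\ell_{r+1}$ is admissible for $v_0^*=v_1^*R_{\ell_1}$. For $3\leq j\leq r+1$, choose any $x_j^*\in F_{\ell_j}$.

Let $w_j$ be the prefixes of this fixed word. For $v_0$ near $v_0^*$ write
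\[
 v_j=v_0R_{w_j},\qquad\pi_j=\pi_{v_j},\qquad\Lambda_j=\Lambda_{w_j},
\]
and put $u_j=\pi_j(x_j^*-x_{j+1}^*)$ for $1\leq j\leq r$. The purpose of our choice of $x_1^*$ is that $u_1=0$ when $v_0=v_0^*$.

By the minimality of $r$, the lattices $\Lambda_1,\ldots,\Lambda_r$ are independent. By \eqref{eq:tie}, with $R=R_{\ell_2}\cdots R_{\ell_{r+1}}$,
\begin{equation}\label{eq:tie1}
 ah\,\Lambda_1R\subset\Lambda_{r+1}\subset a\,\Lambda_1R .
\end{equation}
For $\Lambda_0$ there are two cases. If $w_r$ is not resonant, then $\Lambda_0$ is independent of $(\Lambda_1,\ldots,\Lambda_r)$, and we put $a'=1$. If $w_r$ is resonant, then \eqref{eq:tie} gives $a'>0$ with $\Lambda_0R_{w_r}\subset a'\Lambda_r$. Let $\Delta$ be the diameter of $\cP$, and put
\[
 \kappa=\max\{\Delta+1,\ \Delta/a,\ \Delta/a',\ 2h\}.
\]

\emph{Step 2: choice of $\gamma$ and $U$.} Suppose that $x_1\in F_{\ell_1}$ and vectors $y_1,\ldots,y_r$ satisfy
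\[
 \|x_1-x_1^*\|<\gamma,\qquad\|\pi_jy_j-u_j\|<\gamma .
\]
Define $x_{j+1}$ in the hyperplane of $F_{\ell_{j+1}}$ by $\pi_jx_{j+1}=\pi_j(x_j-y_j)$. The numbers $|v_j\cdot n_{\ell_{j+1}}|$ are bounded below for $v_0$ near $v_0^*$, so $\|x_{j+1}-x_{j+1}^*\|\leq C(\|x_j-x_j^*\|+\gamma)$. Also $\pi_{r+1}x_{r+1}^*$ lies in $C_{v_{r+1}}$, at a distance from the boundary that is bounded below. We can therefore fix $\gamma\in(0,1)$ so small that, for all such data and all $v_0$ near $v_0^*$:
\begin{itemize}
\item[(a)] $x_{j+1}\in F_{\ell_{j+1}}$ for $1\leq j\leq r$;
\item[(b)] the ball of radius $2ah\gamma$ about $\pi_{r+1}x_{r+1}$ in $v_{r+1}^\perp$ lies in $C_{v_{r+1}}$.
\end{itemize}
Let $U$ be a neighbourhood of $v_0^*$ on which this holds and on which $\|u_1\|<\gamma$.

\emph{Step 3: a favourable event.} Fix $v_0\in U$ such that no $v_0R_w$ is parallel to a face, and let $\delta$ be small. Let $E$ be the event that
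\begin{itemize}
\item[(c)] for $1\leq j\leq r$, the lattice $\Lambda_j$ has a vector $y_j$ satisfying \eqref{eq:short} with $(v,u)=(v_j,u_j)$;
\item[(d)] $\Lambda_0$ has no nonzero vector $y$ with $|y\cdot v_0|<a'\delta$ and $\|\pi_0y\|\leq\Delta$.
\end{itemize}
By Lemma~\ref{lem:short}, (c) has probability at least $(c\delta)^r$. If $w_r$ is not resonant, (d) is independent of (c) and has probability $1-O(\delta)$. If $w_r$ is resonant, (d) follows from (c). Indeed, for $y$ as in (d), the vector $yR_{w_r}/a'$ would lie in $\Lambda_r\cap\mathfrak B_{v_r}$ and so be a nonzero integer multiple of $y_r$, yet its $v_r$-component would have size less than $\delta$. In both cases $\fm(E)\geq c_1\delta^r$.

On $E$ we have $\tau_{v_0,\Lambda_0}\geq a'\delta$ everywhere, by (d). Hence, by Lemma~\ref{lem:flight}(i), with conditional probability at least $c_2\delta$ the first flight satisfies
\begin{equation}\label{eq:first}
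 \xi_1<a'\delta,\qquad x_1\in F_{\ell_1},\qquad\|x_1-x_1^*\|<\gamma .
\end{equation}
The constants $c_1,c_2>0$ do not depend on $v_0\in U$.

\emph{Step 4: the echo.} Assume $E$ and \eqref{eq:first}. We claim that for $1\leq j\leq r$ the flight from $x_j$ has target $y_j$. By (a) and induction, $\pi_j(x_j-y_j)\in C_{v_j}$. So the target $y$ satisfies $0<y\cdot v_j\leq y_j\cdot v_j$ and $\|\pi_jy\|\leq\Delta$. It thus lies in $\mathfrak B_{v_j}$, and \eqref{eq:short} forces $y=y_j$. In particular $\xi_{j+1}=y_j\cdot v_j<2\delta$, and the faces hit are the prescribed ones.

Now consider the flight from $x_{r+1}$. By \eqref{eq:tie1}, $\Lambda_{r+1}$ contains $ah\,y_1R$. Since $v_1R=v_{r+1}$ and $\|\pi_1y_1\|<2\gamma$, the component of this vector in $v_{r+1}^\perp$ has length less than $2ah\gamma$. So (b) gives $\xi_{r+2}\leq ah\,\xi_2$. If $y$ is the target of this flight, then $yR^{-1}/a$ lies in $\Lambda_1$ by \eqref{eq:tie1}, and in $\mathfrak B_{v_1}$ by the choice of $\kappa$. It is therefore an integer multiple of $y_1$. Consequently
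\[
 \xi_{r+2}/\xi_2\in\mathcal K:=\{a,2a,\ldots,ha\},\qquad T_{r+2}\leq(a'+2r+2ah)\delta .
\]
This happens with probability at least $c_1c_2\delta^{r+1}$. Take $\delta=t/(a'+2r+2ah)$.
\end{proof}

\begin{proof}[Proof that $\widehat\Xi$ is not Markov]
Suppose that $\Prob(v_0\in U)>0$. Then $\xi_{r+2}/\xi_2\in\mathcal K$ with positive probability. So there is a rational $t>0$ for which this event meets $A=\{T_r\leq t<T_{r+1}\}$ with positive probability.

Put $Y=\xi_2\one_A$. This is a function of the path on $[0,t]$, because the state at time $t$ contains $T_{r+1}-t$ on $A$. Let $Y'>0$ be the length of the first flight that begins after time $t$. It is a function of the path on $[t,\infty)$, and it equals $\xi_{r+2}$ on $A$. Thus
\begin{equation}\label{eq:atom}
 \Prob(Y\in\{Y'/k:k\in\mathcal K\})>0 .
\end{equation}

By Lemma~\ref{lem:indep}(ii), $\varpi_{r+1}$ has a density. Fix the face word, the points $x_1,\ldots,x_{r+1}$ and the lengths $\xi_2,\ldots,\xi_{r+1}$. On $A$, the map from $(Q_0,v_0,\xi_1)$ to the first three coordinates of $\widehat\Xi(t)$ preserves $dQ\,d\omega\,d\xi$: it rotates or reflects $v_0$, translates $\xi_1$, and translates $Q_0$ by an amount independent of $Q_0$. Hence the pair $(\widehat\Xi(t),\xi_2)$ has a density on $A$. It follows that, almost surely, the conditional law of $Y$ given $\widehat\Xi(t)$ has no atoms in $\R_{>0}$. If $\widehat\Xi$ were Markov, $Y$ and $Y'$ would be conditionally independent given $\widehat\Xi(t)$, and the probability in \eqref{eq:atom} would vanish.
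\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:order}]
First let $v_0$ have law $\omega$, and write $N=N(t)$. Consider the function
\[
 \phi(n)=(-1)^{n-r}+2(n-r)-1=4\Bigl\lfloor\frac{n-r}2\Bigr\rfloor .
\]
By Lemma~\ref{lem:stationary}(iii), $\Exp N=\Exp^0N$. Therefore
\[
 \Exp(-1)^{N-r}-\Exp^0(-1)^{N-r}=\Exp\,\phi(N)-\Exp^0\phi(N).
\]
The values $N\leq r-1$ contribute equally to the two terms on the right, by Lemma~\ref{lem:indep}(i). The values $N=r$ and $N=r+1$ contribute nothing. For $n\geq r+2$ we have $4\leq\phi(n)\leq4(n-r-1)$. Hence, by Proposition~\ref{prop:echo} and Lemma~\ref{lem:indep}(ii),
\begin{equation}\label{eq:parity}
\begin{split}
 \Exp(-1)^{N-r}-\Exp^0(-1)^{N-r}&\geq4\Prob(T_{r+2}\leq t)-4\sum_{n\geq r+2}\Prob^0(T_n\leq t)\\
 &\geq4c\,\omega(U)\,t^{r+1}-O(t^{r+2}).
\end{split}
\end{equation}
For small $t$ this is at least $c't^{r+1}$, with $c'>0$.

For almost every $v_0$, the map $R\mapsto v_0R$ is injective on the countable group generated by the $R_\ell$. Since $(-1)^N=\det R_{w_N}$, the parity of $N$ is then a function of $v_0$ and the velocity at time $t$. Let $\beta_t(v_0)$ be the difference between the conditional laws of that velocity given $v_0$, under $\Prob$ and under $\Prob^0$. By \eqref{eq:parity}, its total variation norm satisfies
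\begin{equation}\label{eq:beta}
 \int\|\beta_t(v_0)\|\,d\omega(v_0)\geq c't^{r+1}.
\end{equation}

If $\fin$ has velocity marginal $g$, the velocity marginals of $L_t\fin$ and $L_t^0\fin$ differ by $\int g(v_0)\beta_t(v_0)\,d\omega(v_0)$. Let $\mathcal E$ be the supremum of the norm of this difference over all probability densities $g$. For each continuous $\varphi$ on $\Sph$ with $|\varphi|\leq1$, the arbitrariness of $g$ gives $|\int\varphi\,d\beta_t(v_0)|\leq\mathcal E$ for almost every $v_0$. Using a countable dense set of such $\varphi$, we get $\|\beta_t(v_0)\|\leq\mathcal E$ almost everywhere. So $\mathcal E\geq c't^{r+1}$ by \eqref{eq:beta}.
\end{proof}

Together with Theorem~\ref{thm:limit} and Section~\ref{sec:loss}, this proves Theorem~\ref{thm:main}.

\section{The resonance length of a polyhedron}\label{sec:length}

Write $\sL=\Z^dM_0$. An orthogonal matrix $R$ maps $\sL$ to a commensurable lattice exactly when $M_0RM_0^{-1}$ is a real multiple of a rational matrix. These $R$ form a countable set $\mathscr C$, which contains $\pm I$.

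\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
If two faces are parallel, say $n_2=-n_1$, then the word $12$ is admissible for $-n_1$, and $R_1R_2=I$. If $n_1,\ldots,n_d$ are orthonormal, then $12\cdots d$ is admissible for $-(n_1+\cdots+n_d)/\sqrt d$, and $R_1\cdots R_d=-I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
By (ii) we may assume that no two sides are parallel. Since $\cP$ is bounded, $0$ lies in the convex hull of the normals. By Carath\'eodory's theorem, after relabelling,
\[
 a_1n_1+a_2n_2+a_3n_3=0\qquad\text{with }a_1,a_2,a_3>0 .
\]
So there is a nondegenerate triangle with vertices $v_0,v_1,v_2$ such that $v_j-v_{j-1}=a_jn_j$, where $v_3=v_0$. Translate and scale it so that its circumcircle is the unit circle. Then $\|v_j\|=\|v_{j-1}\|$ gives $a_j=-2v_{j-1}\cdot n_j$. Hence $v_{j-1}\cdot n_j<0$ and $v_j=v_{j-1}R_j$. As $v_3=v_0$, the word $123123$ is admissible for $v_0$. It is resonant, because $R_1R_2R_3$ is a reflection of the plane, so that its square is $I$ (as noted in \cite[Remark~3]{LM26}). Thus $r\leq6$.

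Now write $n_\ell=(\cos\vartheta_\ell,\sin\vartheta_\ell)$. For a given word $w=\ell_1\cdots\ell_n$, the matrix $R_w$ determines the alternating sum $\vartheta_{\ell_1}-\vartheta_{\ell_2}+\cdots$ modulo $\pi$. If adjacent letters are distinct and $1\leq n\leq5$, this sum is a nonzero linear form in the angles. Indeed, for odd $n$ its coefficients add up to $1$, and for $n=2,4$ the term $\vartheta_{\ell_2}$ cannot cancel. So $R_w\notin\mathscr C$ for almost all angles, and then $r=6$.
\end{proof}

The last proof is a leading-coefficient argument, of the kind used classically to show that generic rotations generate free products; compare \cite{Dek59} and \cite[Lemma~4]{LM26}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
The relation $(R_1R_2)^2=I$ shows that none of these polyhedra is $\sL$-nonresonant. An admissible word in the letters $1,\ldots,k$ has no repeated letter: after the letter $\ell$ the velocity has a positive $n_\ell$-component, and the other $k-1$ reflections do not change that component. For such a nonempty word, $R_w$ is $-I$ on the span of the normals used and $I$ on its complement. This span is a nonzero proper subspace, and it is uniformly distributed when the frame $(n_1,\ldots,n_k)$ is. So for almost every frame, none of these finitely many matrices lies in $\mathscr C$. Fix such a frame.

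Every other nonempty admissible word $w$ has
\[
 R_w=B_0R_{i_1}B_1\cdots R_{i_m}B_m,\qquad m\geq1,\quad i_1,\ldots,i_m>k,
\]
where each $B_j$ is a product of distinct reflections among $R_1,\ldots,R_k$. For $1\leq j<m$, either $B_j$ is symmetric and not scalar, or $B_j=I$ and $i_j\neq i_{j+1}$. There are countably many words of this form. It therefore suffices to show, for each of them and each matrix $B$, that $R_w=B$ only for a null set of $(n_{k+1},\ldots,n_s)$.

Suppose not. By homogeneity, the polynomial identity
\[
 B_0\prod_{j=1}^m\Bigl[\bigl((n_{i_j}\tr n_{i_j})I-2\,\tr n_{i_j}n_{i_j}\bigr)B_j\Bigr]=B\prod_{j=1}^m(n_{i_j}\tr n_{i_j})
\]
then holds on a subset of $(\R^d)^{s-k}$ of positive measure, and hence for all complex vectors. Let $\mathcal N=\{n\in\mathbb C^d:n\,\tr n=0\}$. Since $d\geq3$, the cone $\mathcal N$ is irreducible, and so is $\mathcal N^{s-k}$. On $\mathcal N^{s-k}$ the identity reads
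\begin{equation}\label{eq:cone}
 \prod_{j=1}^{m-1}\bigl(n_{i_j}B_j\,\tr n_{i_{j+1}}\bigr)\cdot B_0\,\tr n_{i_1}n_{i_m}B_m=0 .
\end{equation}
No scalar factor vanishes identically there. If $i_j\neq i_{j+1}$, this is because $\mathcal N$ spans $\mathbb C^d$ and $B_j$ is invertible. If $i_j=i_{j+1}$, it is because a quadratic form that vanishes on $\mathcal N$ is a multiple of $n\,\tr n$, whereas $B_j$ is symmetric and not scalar. By irreducibility, there is a point of $\mathcal N^{s-k}$ at which all the scalar factors and all the vectors $n_i$ are nonzero. This contradicts \eqref{eq:cone}.
\end{proof}

\begin{remark}
The configurations in Theorem~\ref{thm:examples}(iii) do occur for every $s\geq d+1$. Any distinct unit vectors that positively span $\R^d$ are the normals of the polyhedron $\{x:x\cdot n_\ell<1\text{ for all }\ell\}$, and this condition is open. In particular, almost every tetrahedron with a right dihedral angle loses memory.
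\end{remark}

\end{document}
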